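\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bj}{{\bf j}}
\newcommand{\zh}{\hat{\bf z}}

\begin{document}

\title{Nonlocal conductivity of a two-dimensional vortex liquid at low magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have calculated the nonlocal dc conductivity $\sigma(k)$ of a superconducting film in the London limit of time-dependent Ginzburg-Landau theory, keeping thermal fluctuations and vortex interactions in full. Variational bounds give $\sigma(k)$ in terms of the vortex viscosity, with an error that vanishes at low field $H$, uniformly in the sample size. The peak in $\sigma(k)$ that signals a negative nonlocal conductivity requires the viscosity to exceed a threshold proportional to $\ln^2(1/H)$. The viscosity of a vortex fluid at fixed temperature grows at most as $\ln(1/H)$. The effect seen in the simulations of Wortis and Huse therefore disappears at low field, leaving an exponential conductivity whose range is much longer than the vortex spacing. This answers their question about the boundary of the effect: it cannot meet the zero-field axis between the melting and Kosterlitz-Thouless temperatures. If the lattice melts by dislocation unbinding, the boundary ends at the melting temperature and the crossover is reentrant. Consequences for simulations and experiments are discussed.
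\end{abstract}

\maketitle

\section{Introduction}

In this paper we calculate the nonlocal dc conductivity of a thin type-II superconducting film in a weak perpendicular field $H$. We consider an electric field that points along $x$ and depends only on $x$. In linear response it drives the supercurrent
\begin{equation}
J(x)=\int \hat\sigma(x-x')E(x')\,dx' ,
\end{equation}
or $J(k)=\sigma(k)E(k)$. Since $\sigma(k)-\sigma(0)=\int\hat\sigma(x)(\cos kx-1)\,dx$, a peak in $\sigma(k)$ at nonzero $k$ means that $\hat\sigma(x)$ is negative at some distance.

Such a peak can be produced by the viscosity of a vortex liquid. Marchetti and Nelson~\cite{mn} developed the hydrodynamics of viscous vortex flow, and Huse and Majumdar~\cite{hm} used it to interpret the nonlocal transport measured in YBCO by Safar {\it et al.}~\cite{safar}. Mou {\it et al.}~\cite{mou} argued that $\sigma(k)$ is nonmonotonic just above the melting line. Calculations from the time-dependent Ginzburg-Landau (TDGL) equation that start from the normal state give the opposite sign for the $k^2$ term~\cite{mou,bm}. Recent calculations aimed at noise magnetometry also treat weak fluctuations or vortices near the zero-field transition~\cite{noise}.

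Wortis and Huse~\cite{wh} simulated the TDGL equation in two dimensions and found a negative nonlocal conductivity in part of the vortex liquid. They placed the peak near the inverse vortex spacing, and associated the boundary of the region with the point where the range of $\hat\sigma(x)$ reaches that spacing. They could not follow the boundary to low fields. They left open whether it meets the zero-field axis below the Kosterlitz-Thouless temperature $T_{KT}$.

Two earlier ideas bear directly on this question. The first is that relaxation of the phase adds a term proportional to $k^2$ to the resistivity~\cite{mou}. Ikeda~\cite{ikeda} showed, in a harmonic theory with phenomenological drag and viscosity, that this term acts in series with viscous flux flow. The second is that a vortex moving through an overdamped phase field has a logarithmically large drag~\cite{drag}.

Here we treat the fluctuating, interacting vortices without a harmonic or hydrodynamic approximation. We obtain $\sigma(k)$ with an error bound that is independent of the number of vortices, and from it the threshold viscosity for a peak. We then show that the viscosity of a fluid falls below this threshold at low field, at every temperature above the melting temperature $T_M$. No thermally excited antivortices are needed for this. We also give a sufficient condition for a peak that involves only the Brownian one-component plasma.

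The paper is organized as follows. Section II defines the model and the variational method. Section III describes the phases of the vortex system and says what we mean by a fluid. Section IV derives the conductivity and the boundary. Section V compares the results with earlier work and discusses how they could be tested. Two appendices contain the estimates.

\section{The Model}

We use the TDGL equation in the rescaled units of Ref.~\onlinecite{wh},
\begin{equation}
(\partial_t+i\Phi)\Psi=(\nabla-i{\bf A})^2\Psi+\Psi-|\Psi|^2\Psi+\zeta .
\label{tdgl}
\end{equation}
As there, the magnetic field is uniform and the electric field is prescribed. The coherence length $\xi$ is the unit of length and the flux quantum is $2\pi$. The vortex density is $n=H/2\pi$ and the magnetic length is $\ell=H^{-1/2}$. The sample is a periodic square of side $L$ and area $A$, containing $N=nA$ vortices at positions $\br_i$.

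For $\ell\gg\xi$ the magnitude of $\Psi$ is constant outside the cores. The gauge-invariant phase gradient is then the flow around the vortices plus a curl-free part ${\bf u}$, of which we keep the Fourier modes with $|\bq|\le1/\xi$. The free energy is
\begin{equation}
\cF=\frac{\rho_s}{2}\int {\bf u}^2+\cF_v,\qquad
\cF_v=2\pi\rho_s\sum_{i<j}U(\br_i-\br_j),
\end{equation}
where $-\nabla^2U=2\pi(\delta-1/A)$ and $\int U=0$. The gauge-invariant rate of change of the phase, $\mu$, obeys $g\mu=\rho_s\nabla\cdot{\bf u}+\text{noise}$. The vortices respond to the Lorentz force with a core drag $\gamma_c$.

It is convenient to use the divergence-free field $\bs=\zh\times{\bf u}/2\pi$. The equations of motion are
\begin{align}
\gamma_c\dot\br_i&=-\nabla_i\cF_v-4\pi^2\rho_s\,\bs(\br_i)+\text{noise},\label{eom1}\\
\partial_t\bs&=\frac{\zh\times{\bf E}}{2\pi}+\frac{\rho_s}{g}\nabla^2\bs
+P\sum_i\dot\br_i\,\delta(\bx-\br_i)+\text{noise}.\label{eom2}
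\end{align}
The second is the Josephson relation. The operator $P$ projects onto the retained divergence-free modes: $P_\bq=1-\hat\bq\hat\bq$ for $0<|\bq|\le1/\xi$, and $P_0=1$. The noises obey the fluctuation-dissipation theorem.

At low temperature Eq.~(\ref{tdgl}) gives $\rho_s=g=2$. Below $T_{KT}$, amplitude fluctuations and bound pairs are taken only to renormalize $\rho_s$, $g$ and $\gamma_c$. This is the standard London description~\cite{ahns}, with an overdamped phase. We adopt it as our model and make no further approximation.

In equilibrium $\bs$ is independent of the vortex positions. It is Gaussian, with covariance $P/2\pi\Gamma$, where $\Gamma=2\pi\rho_s/T$. The dynamics is reversible. Its generator has the quadratic form $-T\cD$, where
\begin{equation}
\cD(f)=\Big\langle \nu\int\Big|\nabla\frac{\delta f}{\delta\bs}\Big|^2
+\frac1{\gamma_c}\sum_i|D_if|^2\Big\rangle,\qquad
D_if=\nabla_if+\frac{\delta f}{\delta\bs}(\br_i),
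\label{form}
\end{equation}
and $\nu=1/4\pi^2g$. Here $f$ is a smooth function of $\bs$ and the $\br_i$, of at most polynomial growth, and $\delta f/\delta\bs$ lies in the range of $P$. The second term in $D_i$ expresses the phase slip that accompanies the motion of a vortex. For any observable $O$ of zero mean, the spectral theorem gives the familiar variational formula~\cite{kv}
\begin{equation}
\int_0^\infty\langle O(t)O(0)\rangle\,dt=\sup_f\,[\,2\langle Of\rangle-T\cD(f)\,].
\label{kv}
\end{equation}

Let $\bb=\hat{\bf y}\sqrt2\cos kx$ for $k>0$, and $\bb=\hat{\bf y}$ for $k=0$. The corresponding Fourier component of the supercurrent is $J_k=2\pi\rho_s\int\bb\cdot\bs$. The Kubo formula is $\sigma(k)=(TA)^{-1}\int_0^\infty\langle J_k(t)J_k(0)\rangle dt$. After a Gaussian integration by parts it becomes
\begin{equation}
4\pi^2A\,\sigma(k)=\sup_f\,[\,2\langle\partial_bf\rangle-\cD(f)\,],\qquad
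\partial_bf=\int\bb\cdot\frac{\delta f}{\delta\bs}.
\label{varsigma}
\end{equation}

The viscosity is defined from the shear component of the force on the vortices,
\begin{equation}
F_k=-\sum_i\bb(\br_i)\cdot\big[\nabla_i\cF_v+4\pi^2\rho_s\,\bs_{<k}(\br_i)\big],
\label{force}
\end{equation}
where $\bs_{<k}$ contains the modes with $|\bq|<k$. At small $k$ the first term is $k$ times the usual shear stress. The second is the force exerted by supercurrents of still longer wavelength. Translation invariance gives $F_0=0$. For $k>0$ the Green-Kubo viscosity is
\begin{equation}
Ak^2\eta(k)=\frac1T\int_0^\infty\langle F_k(t)F_k(0)\rangle dt
=\sup_f\Big[\frac2T\langle F_kf\rangle-\cD(f)\Big].
\label{vareta}
\end{equation}

The large parameter of the calculation is
\begin{equation}
\cL=\ln(\ell/\xi)=\tfrac12\ln(1/H).
\end{equation}
We write $\lambda=\cL^{1/2}$, $\epsilon=1/\lambda$ and $\gamma=\pi g\cL$. The last will turn out to be the full drag on a vortex. Throughout, $\cL$ is large. The constants $C$, and those implied by $O(\cdot)$, depend only on $\Gamma$ and $\gamma_c/g$, and are bounded when these stay in compact subsets of $(0,\infty)$. They do not depend on $N$, $k$ or $H$.

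A good trial function must allow for the phase distortion that each vortex carries with it. Let $q_0=e^{\lambda}/\ell$ and $q_1=e^{-\lambda}/\xi$. Let $0\le\varphi(q)\le1$ be a smooth cutoff that equals one on $[2q_0,q_1/2]$ and vanishes outside $[q_0,q_1]$. Define the kernel
\begin{equation}
K(\bx)=\frac1{ZA}\sum_\bq\frac{\varphi(q)}{q^2}P_\bq e^{i\bq\cdot\bx},\qquad
Z=\frac1{2A}\sum_\bq\frac{\varphi(q)}{q^2}=\frac{\cL+O(\lambda)}{4\pi}.
\label{kernel}
\end{equation}
Then $K(0)=1$ and $\nu/Z=[1+O(\epsilon)]/\gamma$.

Consider smooth vectors $\bv_i(\br_1,\dots,\br_N)$. We call them regular if, for every $j$ and every configuration,
\begin{equation}
|\bv_j|\le M,\qquad \ell\sum_i|\nabla_j\bv_i|\le M,\qquad M=e^{\lambda/2}.
\label{regular}
\end{equation}
Let $V=\langle\sum_i|\bv_i|^2\rangle$. For regular $\bv$, Appendix A constructs a function $\Theta[\bv]$ with the following properties. It is the sum of a term linear in the modes $q_0<|\bq|<q_1$ and a term bilinear in these modes and the modes $|\bq|>q_1$. Its derivative is $\delta\Theta/\delta\bs=\ba_1+\ba_2$, where $\ba_1(\bx)=\sum_iK(\bx-\br_i)\bv_i$ and $\langle\int\nabla\ba_1\cdot\nabla\ba_2\rangle=0$. Finally,
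\begin{align}
\nu\Big\langle\int|\nabla\ba_1|^2\Big\rangle&=\frac{V+O(\epsilon)(V+N)}{\gamma},\label{dress1}\\
\Big\langle\nu\int|\nabla\ba_2|^2+\frac1{\gamma_c}\sum_i|D_i\Theta-\bv_i|^2\Big\rangle
&\le\frac{C\epsilon\,(V+N)}{\gamma}.\label{dress2}
\end{align}
Thus a gradient $\bv_i$, which would cost $V/\gamma_c$ in Eq.~(\ref{form}), can be removed at the much smaller cost $V/\gamma$.

\section{Phase Diagram}

At any field, the vortex positions in this model are distributed as in a one-component plasma with coupling $\Gamma$. Vortex pairs unbind at $\Gamma=4$, and we work only below the corresponding temperature $T_{KT}$. Simulations place the freezing of the plasma near $\Gamma=140$~\cite{caillol}, so $T_M$ is far below $T_{KT}$~\cite{fisher}. In the dislocation theory of melting the viscosity is finite for all $T>T_M$, including the hexatic phase. It diverges at $T_M$ as the square of the translational correlation length $\xi_+$~\cite{zhn}. A first-order transition~\cite{caillol} and the absence of any transition~\cite{moore} have also been proposed. Only the last step of Sec.~IV depends on which of these is correct.

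We need a definition of the fluid that makes no reference to the field. Consider a reference film with the same free energy, in which only the modes $|\bq|\le1/\ell$ are kept. Give vortex $i$ the drag $gN_i$, where $N_i\ge1$ is the number of vortices within a distance $\ell$ of $\br_i$, itself included. The corresponding form is
\begin{equation}
\cD_{\rm ref}(f)=\Big\langle \nu\int\Big|\nabla\frac{\delta f}{\delta\bs}\Big|^2
+\sum_i\frac{|D_if|^2}{gN_i}\Big\rangle .
\end{equation}
For $0<k\le1/2\ell$, define $\eta_{\rm ref}(k)$ by Eq.~(\ref{vareta}) with $\cD_{\rm ref}$ in place of $\cD$. Measuring lengths in units of $\ell$ shows that $\eta_{\rm ref}/g$ depends only on $\Gamma$, $N$ and $k\ell$. We say that the vortices are fluid at temperature $T$ if
\begin{equation}
\eta_{\rm ref}(k)\le g\,\bar\eta(T)<\infty
\label{fluid}
\end{equation}
for all $N$ and all such $k$. This is the usual statement that a liquid has a finite viscosity. We take it as the meaning of $T>T_M$, and do not attempt to derive it at a given $\Gamma$.

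To locate the boundary we use the relative height of the peak,
\begin{equation}
h=\max_k\sigma(k)/\sigma(0)-1 .
\end{equation}
The negative part of $\hat\sigma(x)$ has total weight at least $h\sigma(0)/2$. As in a simulation, where the peak must stand out from the noise, we take the boundary to be a contour of small fixed $h>0$. The conclusions about its endpoint hold for every such choice.

\section{Results}

The results involve a conductivity, a length and a viscosity:
\begin{equation}
\sigma_0=\frac{\gamma}{4\pi^2n}=\frac{g\cL}{2H},\qquad
\Lambda^2=\frac{\sigma_0}{g}=\frac{\cL\ell^2}{2},\qquad
\eta_*=\nu\gamma^2=\frac{g\cL^2}{4}.
\end{equation}
Put $p=k\Lambda$ and $y^2=k^2\eta(k)/\gamma n=p^2\eta(k)/\eta_*$, with $y=0$ at $k=0$. Our first result is that, for $0\le k\le1/2\ell$,
\begin{equation}
\frac{\sigma(k)}{\sigma_0}=\frac1{1+p^2}
+\frac{y^2+O(\epsilon+\epsilon^{1/2}y)}{(1+p^2)^2},
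\label{main}
\end{equation}
and that, for every $k>0$,
\begin{equation}
\sigma(k)\le g/k^2=\sigma_0/p^2 .
\label{ceiling}
\end{equation}
These hold at any $\Gamma$, in the crystal as well as the fluid.

To derive them we compare a trial function with a trial flow, in the manner of Prager and Synge~\cite{ps}. A flow $W=({\bf z},{\bf w}_i)$ assigns to each configuration a set of vortex velocities ${\bf w}_i$ and a retained divergence-free field ${\bf z}$ with no uniform part. The latter is the contribution of phase relaxation to $\partial_t\bs$. The dissipation
\begin{equation}
\|W\|^2=\Big\langle\frac1\nu\int{\bf z}\cdot(-\nabla^2)^{-1}{\bf z}
+\gamma_c\sum_i|{\bf w}_i|^2\Big\rangle
\end{equation}
makes the flows a Hilbert space. Each function $f$ defines a flow $Gf=(-\nu\nabla^2\delta f/\delta\bs,\;D_if/\gamma_c)$, and
\begin{equation}
\|Gf\|^2=\cD(f),\qquad
(W,Gf)=\Big\langle\int{\bf z}\cdot\frac{\delta f}{\delta\bs}+\sum_i{\bf w}_i\cdot D_if\Big\rangle .
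\end{equation}
Let $\Pi$ project onto the closure of the flows $Gf$. If $\langle\partial_bf\rangle=(W,Gf)$ for all $f$, Eq.~(\ref{varsigma}) says that $4\pi^2A\sigma=\|\Pi W\|^2$. The flow $(\bb,0)$ has this property for $k>0$, and its squared norm is $A/\nu k^2$. This proves Eq.~(\ref{ceiling}).

For Eq.~(\ref{main}) we let the vortices follow the shear pattern $\bb$. Define
\begin{equation}
c=\frac1{\nu k^2+n/\gamma}=\frac{4\pi^2\sigma_0}{1+p^2},\qquad
\bj=\sum_i\bb(\br_i)\delta(\bx-\br_i),\qquad \delta\bj=\bj-n\bb ,
\end{equation}
and choose
\begin{equation}
{\bf w}_i=\frac c\gamma\,\bb(\br_i),\qquad
{\bf z}=c\nu k^2\bb-\frac c\gamma P_{\ge k}\,\delta\bj .
\label{flow}
\end{equation}
The subscript restricts $P$ to $|\bq|\ge k$. (For $k=0$, $\delta\bj$ has no uniform part.) The total velocity of $\bs$ in this flow is ${\bf z}+(c/\gamma)P\bj=\bb+(c/\gamma)P_{<k}\bj$. We integrate by parts in the equilibrium distribution and use $\nabla\cdot\bb=0$, obtaining
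\begin{equation}
\langle\partial_bf\rangle=(W,Gf)+\frac{c}{\gamma T}\langle F_kf\rangle .
\end{equation}
The last term is bounded by a multiple of $\|Gf\|$, because the other two are when $k>0$ and it vanishes when $k=0$. It can therefore be written as $(Y,Gf)$ with $Y=\Pi Y$. Equations (\ref{varsigma}) and (\ref{vareta}) give
\begin{equation}
4\pi^2A\sigma(k)=\|\Pi W+Y\|^2,\qquad \|Y\|^2=\frac{c^2N}{\gamma}\,y^2 .
\end{equation}

Now take the trial function $f_0=c\,(\int\bb\cdot\bs-\Theta[\bb])$, where $\bv_i=\bb(\br_i)$ is regular and $V=N$. Let $e=\|W-Gf_0\|$. Every term of $f_0$ is linear in a group of Gaussian modes on which $F_k$ does not depend. Hence $(Y,Gf_0)=0$ and $|(Y,W)|\le e\|Y\|$. Also $\|W\|^2-e^2\le\|\Pi W\|^2\le\|W\|^2$. It follows that
\begin{equation}
\Big|\,4\pi^2A\sigma(k)-\|W\|^2-\|Y\|^2\Big|\le e^2+2e\|Y\| .
\label{circle}
\end{equation}

Both $\|W\|$ and $e$ are static averages. They involve $I(\bq)=\langle|P_\bq\,\delta\bj_\bq|^2\rangle/Aq^2$ for $\bq\ne0$, and Appendix A shows that
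\begin{equation}
\sum_{k\le|\bq|\le2/\ell}I\le CN,\qquad
\sum_{Q\le|\bq|\le2Q}I\le CN\quad(Q\ell\ge1),\qquad
\sum_\bq\varphi I=NZ[1+O(\epsilon)] .
\label{shells}
\end{equation}
Only $O(\lambda)$ octaves between $1/\ell$ and $1/\xi$ lie outside the interval where $\varphi=1$. The sum of $I$ over $k\le|\bq|\le1/\xi$ is therefore $N\cL[1+O(\epsilon)]/4\pi$. Since $\langle\delta\bj\rangle=0$ and $\cL/4\pi\nu=\gamma$,
\begin{equation}
\|W\|^2=c^2\nu k^2A+\frac{c^2}{\gamma^2}\Big(\gamma_cN+\frac1\nu\sum I\Big)
=cA+O(\epsilon)\frac{c^2N}{\gamma}.
\end{equation}

Apart from the remainder bounded in Eq.~(\ref{dress2}), $Gf_0$ has no vortex velocity and has the field component $c\nu k^2\bb-(c\nu/Z)\varphi P\,\delta\bj$. Thus
\begin{equation}
e^2\le \frac{2c^2}{\nu}\sum_{k\le|\bq|\le1/\xi}\Big(\frac1\gamma-\frac{\nu\varphi}{Z}\Big)^2I
+\frac{2c^2\gamma_cN}{\gamma^2}+C\epsilon\frac{c^2N}{\gamma}.
\end{equation}
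The squared factor is $O(\epsilon^2/\gamma^2)$ where $\varphi=1$, and $O(1/\gamma^2)$ on the remaining $O(\lambda)$ octaves and below $2/\ell$. Equation (\ref{shells}) then gives $e^2\le C\epsilon c^2N/\gamma$. We insert these estimates in Eq.~(\ref{circle}) and use $c^2N/\gamma=4\pi^2A\sigma_0/(1+p^2)^2$. This proves Eq.~(\ref{main}).

At $k=0$ we find $\sigma(0)=\sigma_0[1+O(\epsilon)]$. The logarithmic drag thus keeps its zero-temperature coefficient $\pi g$ in the presence of thermal motion. Equation (\ref{ceiling}) now shows that $\sigma(k)$ can exceed $\sigma(0)$ only for $k\Lambda<1+O(\epsilon)$. At fixed $p$ and $H\to0$, Eq.~(\ref{main}) shows that it does so when
\begin{equation}
\eta(k)>\eta_*\,(1+k^2\Lambda^2)
\label{criterion}
\end{equation}
by a fixed ratio, and does not when the inequality is reversed by a fixed ratio. If $\eta(k)\le\eta_*$ for all $k\le1/2\ell$, then $y\le p$ and $h=O(\epsilon^{1/2})$. The threshold viscosity is therefore $\eta_*$, which for $g=2$ is $\frac18\ln^2(1/H)$.

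Our second result is that the viscosity grows by at most one power of the logarithm:
\begin{equation}
\eta(k)\le C\cL\,\eta_{\rm ref}(k),\qquad 0<k\le1/2\ell .
\label{compare}
\end{equation}
To see this, let $\bar f$ be the average of $f$ over the modes with $|\bq|>1/\ell$. Then $\langle F_kf\rangle=\langle F_k\bar f\rangle$, so it is enough to show that $\cD_{\rm ref}(\bar f)\le C\cL\,\cD(f)$. Let $\ba$ be the part of $\delta f/\delta\bs$ with $|\bq|>1/\ell$. The derivative $D_i\bar f$ is the average of $D_if-\ba(\br_i)$ over the same modes. Jensen's inequality and $N_i\ge1$ give
\begin{equation}
\cD_{\rm ref}(\bar f)\le\Big(1+\frac{2\gamma_c}{g}\Big)\cD(f)
+\frac2g\Big\langle\sum_i\frac{|\ba(\br_i)|^2}{N_i}\Big\rangle .
\label{jensen}
\end{equation}

The last sum is bounded by an inequality of the Brezis-Gallou\"et type~\cite{bg}. Tile the sample with square cells of diameter between $\ell/2$ and $\ell$. The weights $1/N_i$ in any cell add up to at most one. Split $\ba$ smoothly into $O(\cL)$ octaves $\ba_Q$. Each is unchanged by convolution with a kernel bounded by $CQ^2(1+Q|\bx|)^{-4}$. Therefore $|\ba_Q(\bx)|^2$ is bounded by $C$ times the convolution of $|\ba_Q|^2$ with $Q^2(1+Q|\bx|)^{-4}$. Since $Q\ell\gtrsim1$, the maxima of $|\ba_Q|^2$ over the cells add up to at most $CQ^2\int|\ba_Q|^2$. The Schwarz inequality in $Q$ gives
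\begin{equation}
\sum_i\frac{|\ba(\br_i)|^2}{N_i}\le C\cL\sum_QQ^2\int|\ba_Q|^2\le C\cL\int|\nabla\ba|^2 .
\end{equation}
With $1/g=4\pi^2\nu$, the last term of Eq.~(\ref{jensen}) is at most $C\cL\,\cD(f)$. This proves Eq.~(\ref{compare}).

In a fluid, Eqs.~(\ref{fluid}) and (\ref{compare}) give $\eta/\eta_*\le C\bar\eta(T)/\cL$. The viscosity is below threshold once
\begin{equation}
\ln(1/H)>C\,\bar\eta(T).
\label{outer}
\end{equation}
As $H\to0$ at fixed $T>T_M$ we have $y=O(\epsilon p)$, and Eq.~(\ref{main}) reduces to
\begin{equation}
\sigma(k)=\frac{\sigma_0\,[1+O(\epsilon)]}{1+k^2\Lambda^2},\qquad k\le1/2\ell ,
\label{lorentz}
\end{equation}
where the constant now depends also on $\bar\eta(T)$. By Eq.~(\ref{ceiling}), larger wavevectors contribute at most $Cg\ell=O(\epsilon)\sigma_0/\Lambda$ to the Fourier transform. In a large sample, then,
\begin{equation}
\hat\sigma(x)=\frac{\sigma_0}{2\Lambda}\Big[e^{-|x|/\Lambda}+O(\epsilon)\Big]
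\label{real}
\end{equation}
uniformly in $x$. Both the height $h$ of the peak and the relative depth of any negative region tend to zero. {\it The region found by Wortis and Huse does not reach zero field at any temperature between $T_M$ and $T_{KT}$.}

Our third result says when the peak is present. Consider the plasma alone, with Brownian dynamics and unit drag, and apply the force $\bb(\br_i)$ to each particle. By Eq.~(\ref{kv}) its mobility is
\begin{equation}
m(k)=\inf_Xm_X,\qquad m_X=\frac1N\Big\langle\sum_i|\bb(\br_i)-\nabla_iX|^2\Big\rangle ,
\end{equation}
where $X$ depends only on the positions. Suppose that $k\le1/2\ell$ and that $\bv_i=\bb(\br_i)-\nabla_iX$ is regular. Then
\begin{equation}
\frac{\sigma(k)}{\sigma_0}\ge\frac1{k^2\Lambda^2+m_X+C\epsilon(1+m_X)} .
\label{lower}
\end{equation}
To prove this, take $f=\int\bb\cdot\bs-X-\Theta[\bv]$. The modes in $\Theta$ are orthogonal to $\bb$, so $\langle\partial_bf\rangle=A$. Also $D_if=\bv_i-D_i\Theta$. Equations (\ref{dress1}) and (\ref{dress2}) give
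\begin{equation}
\cD(f)\le\nu k^2A+\frac N\gamma\,[\,m_X+C\epsilon(1+m_X)\,].
\end{equation}
Optimizing Eq.~(\ref{varsigma}) over multiples of $f$ gives $4\pi^2\sigma\ge A/\cD(f)$, which is Eq.~(\ref{lower}).

There is thus a peak of finite height, and a negative $\hat\sigma(x)$, whenever $m_X+k^2\Lambda^2$ is less than one by a fixed margin. At small $k$ the mobility of a viscous plasma is $m=1-k^2\hat\eta/n+\cdots$, where $\hat\eta(T)$ is its viscosity in units of the drag. Since $\Lambda^2=\cL/4\pi n$, the condition to order $k^2$ is
\begin{equation}
\ln(1/H)<8\pi\hat\eta(T).
\label{inner}
\end{equation}
This agrees with Eq.~(\ref{criterion}) for $\eta=\gamma\hat\eta$, and has the same form as the complementary condition (\ref{outer}).

The last step uses the theory of melting and is not proved here. In the dislocation theory, $m(k)$ falls below one by a finite amount at $k\sim1/\xi_+$. We assume that this is achieved by an $X$ whose derivatives grow no faster than a power of $\xi_+/\ell$, so that Eq.~(\ref{regular}) holds when $\xi_+\sim\Lambda$. Equation (\ref{lower}) then gives a peak in the fluid once $\xi_+$ is a large enough multiple of $\Lambda$. The boundary lies at
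\begin{equation}
\xi_+(T)/\ell\sim\sqrt{\ln(1/H)},
\end{equation}
and it meets the zero-field axis at $T_M$. On lowering the field at a temperature just above $T_M$, one enters the region of negative conductivity and then leaves it again. If instead melting is first order and $\bar\eta$ stays bounded, Eq.~(\ref{outer}) shows that the boundary must end on the melting line at a nonzero field.

\section{Discussion}

The physical content of these results is seen most easily in the resistivity. In our notation, Ikeda's formula~\cite{ikeda} is
\begin{equation}
\frac1{\sigma(k)}=\frac{k^2}{g}+\frac{H^2}{\gamma n+\eta k^2}.
\label{series}
\end{equation}
Viscosity lowers the flux-flow term at nonzero $k$, while phase relaxation adds to it. Equations (\ref{main}) and (\ref{series}) give the same coefficient of $k^2$,
\begin{equation}
S_{xxxx}=\frac{\eta}{H^2}-\frac{\sigma_0^2}{g},
\end{equation}
in the notation of Ref.~\onlinecite{mou}. The drag slows the relaxation of stress, so the first term is proportional to $\gamma$. The second is proportional to $\gamma^2$. A drag that grows without limit makes the second term dominate in any fluid, however well correlated.

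This changes two features of the picture drawn from the simulations. At low field a peak cannot sit at the inverse vortex spacing; its wavelength must be longer by a factor of order $\sqrt{\ln(1/H)}$. Nor is the boundary the place where the range of $\hat\sigma(x)$ reaches the vortex spacing. In Eq.~(\ref{real}) the range is much longer than that spacing, and the conductivity is nevertheless positive to leading order.

The limits of the calculation should be kept in mind. The bounds are proved for Eqs.~(\ref{eom1}) and (\ref{eom2}), whose relation to Eq.~(\ref{tdgl}) is the usual London approximation. We have not treated $T\ge T_{KT}$. The bounds do not exclude a peak whose relative height vanishes as $H\to0$, so they do not fix the sign of the second derivative of $\sigma$ exactly at $k=0$. The convergence in $\ln(1/H)$ is slow. The representative points of Ref.~\onlinecite{wh} have $\cL<1$, so there is no conflict with the peak seen there, and no quantitative comparison is possible.

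A simulation at lower fields could test the results directly. The product $H\sigma(0)$ should grow as $(g/4)\ln(1/H)$. The range of $\hat\sigma(x)$ should be $\sqrt{\sigma(0)/g}$, and the peak should weaken as the field is reduced at fixed $T>T_M$. Since $k\ge2\pi/L$, a peak can appear only if the sample holds more than about $\pi\cL$ vortices.

For experiments, two further points follow from Eq.~(\ref{series}), although our bounds do not establish them. First, the term $k^2/g$ is local in real space. The voltage caused by dragged vortices outside a pair of current contacts, in the geometry proposed in Ref.~\onlinecite{wh}, should therefore persist below the threshold. Observing it would demonstrate a viscosity, but not necessarily a negative conductivity. Second, in a real film the scalar potential adjusts to conserve the total current. This cuts off the logarithm at the length $\sqrt{\sigma_n/g}$, where $\sigma_n$ is the normal conductivity. We then expect the drag and the threshold to saturate, and the boundary to reach zero field at the temperature where $\hat\eta=\gamma/4\pi^2g$.

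In summary, a negative nonlocal conductivity of finite strength at a peak in $\sigma(k)$ requires a viscosity larger than $\gamma^2/4\pi^2g$. With the dynamics simulated by Wortis and Huse this threshold outgrows the viscosity of any vortex fluid as the field is lowered, and the effect is confined to the neighborhood of the melting transition.

\appendix

\section{Estimates for the trial function and the trial flow}

We set $\ell=1$. Two properties of the plasma are needed, both derived in Appendix B. The two- and three-particle densities are bounded by a constant. The structure factor $S(\bq)=\langle|\sum_ie^{i\bq\cdot\br_i}|^2\rangle/N$ satisfies
\begin{equation}
\frac1A\sum_{0<|\bq|\le3}\frac{S(\bq)}{q^2}\le C .
\label{energy}
\end{equation}
Let $\omega(r)=(1+q_0r)^{-4}$ and $\omega_i=\sum_{j\ne i}\omega(r_{ij})$, with distances measured on the torus. The first property gives
\begin{equation}
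\langle\omega_i\rangle+\langle\omega_i^2\rangle\le C/q_0^2 .
\label{crowd}
\end{equation}

Define $\tilde K$ and $\tilde Z$ as in Eq.~(\ref{kernel}), but for the band $[q_1,1/\xi]$. Then $\tilde K(0)=1$ and $\tilde Z=[\lambda+O(1)]/4\pi$. All cutoffs are built from one fixed smooth step function of $\ln q$. An octave $Q$ contributes at most $(C/Z)Q^l(1+Qr)^{-4}$ to the $l$th derivative of $K$, and likewise for $\tilde K$. Summing over octaves,
\begin{equation}
|K|,\ |\tilde K|\le C\omega,\qquad |\nabla K|\le Cq_1\omega/Z .
\end{equation}
The same argument applies to the convolutions of these kernels with themselves. For any vectors or tensors ${\bf t}_i$ it gives
\begin{align}
\int\Big|\nabla\sum_i\tilde K(\bx-\br_i){\bf t}_i\Big|^2&\le\frac C{\tilde Z}\sum_i(1+\omega_i)|{\bf t}_i|^2,\label{q1}\\
\int\Big|\nabla\sum_i\nabla K(\bx-\br_i){\bf t}_i\Big|^2&\le\frac{Cq_1^2}{Z^2}\sum_i(1+\omega_i)|{\bf t}_i|^2 .\label{q2}
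\end{align}

The fields $\bd=K*\bs$ and $\tilde\bd=\tilde K*\bs$ involve disjoint modes. They are independent of each other and of the positions. Their variances at a point satisfy
\begin{equation}
\langle|\bd|^2\rangle\le\frac C{q_0^2},\quad
\langle|\nabla\bd|^2\rangle\le\frac CZ,\quad
\langle|\nabla\nabla\bd|^2\rangle\le\frac{Cq_1^2}{Z^2},\quad
\langle|\tilde\bd|^2\rangle\le\frac C{\tilde Z^2q_1^2},\quad
\langle|\nabla\tilde\bd|^2\rangle\le\frac C{\tilde Z}.
\label{var}
\end{equation}
With repeated Greek indices summed, we define
\begin{equation}
\Theta=\sum_i\bv_i\cdot\bd(\br_i)-\sum_i{\bf h}_i\cdot\tilde\bd(\br_i),\qquad
h_{i\alpha}=v_{i\beta}\,\partial_\alpha d_\beta(\br_i).
\end{equation}
The first sum replaces the position of each vortex by its position as seen from afar. Differentiating it produces the thermal term ${\bf h}_j$, which is too large to neglect. The second sum cancels this term.

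Write $K_{ji}=K(\br_j-\br_i)$ and $\bd_i=\bd(\br_i)$, and let $\partial_{j\alpha}$ be a component of $\nabla_j$. Using $K(0)=\tilde K(0)=1$ and $\nabla K(0)=0$, we find
\begin{align}
D_{j\alpha}\Theta-v_{j\alpha}={}&-h_{j\mu}\,\partial_\alpha\tilde d_{j\mu}
-v_{j\beta}\,(\partial_\alpha\partial_\mu d_{j\beta})\,\tilde d_{j\mu}\nonumber\\
&+\sum_{i\ne j}\Big[(K_{ji}\bv_i)_\alpha-(\tilde K_{ji}{\bf h}_i)_\alpha
-v_{i\beta}\,\partial_\mu K_{\beta\alpha}(\br_i-\br_j)\,\tilde d_{i\mu}\Big]\nonumber\\
&+\sum_i(\partial_{j\alpha}v_{i\beta})\big[d_{i\beta}-(\partial_\mu d_{i\beta})\,\tilde d_{i\mu}\big].
\end{align}
We average first over $\bs$, using Eq.~(\ref{var}) and the triangle inequality for root mean squares. The first line has mean square at most $C|\bv_j|^2/Z\tilde Z$. The second has mean square at most $CM^2\omega_j^2$. By Eq.~(\ref{regular}), the third has mean square at most $CM^2/q_0^2$. With Eq.~(\ref{crowd}),
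\begin{equation}
\Big\langle\sum_j|D_j\Theta-\bv_j|^2\Big\rangle\le C\Big(\frac V{\cL\lambda}+\frac{NM^2}{q_0^2}\Big).
\label{rem}
\end{equation}

The functional derivative of $\Theta$ is $\ba_1+\ba_2$, with
\begin{equation}
a_{2\alpha}(\bx)=-\sum_i\big[\tilde K_{\alpha\beta}(\bx-\br_i)h_{i\beta}
+v_{i\beta}\,\tilde d_{i\mu}\,\partial_\mu K_{\beta\alpha}(\br_i-\bx)\big].
\end{equation}
This has zero mean at fixed positions, while $\ba_1$ depends only on the positions. The two are therefore orthogonal. Equations (\ref{q1}), (\ref{q2}) and (\ref{var}) bound $\langle\int|\nabla\ba_2|^2\rangle$ by the right side of Eq.~(\ref{rem}). Since $M^2/q_0^2=e^{-\lambda}\le C\epsilon/\cL$, Eq.~(\ref{dress2}) follows.

Next, $\int|\nabla\ba_1|^2=\sum_{ij}\bv_i\cdot R(\br_i-\br_j)\bv_j$, where $R$ has the Fourier transform $\varphi^2P_\bq/Z^2q^2$. We have $R(0)=[1+O(1/\cL)]/Z$ and $|R|\le C\omega/Z$. The diagonal terms give $R(0)V$, and the others at most $CNM^2/Zq_0^2$. This is Eq.~(\ref{dress1}).

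It remains to derive Eq.~(\ref{shells}). Let ${\bf k}=k\hat{\bf x}$. Translation invariance gives
\begin{equation}
\langle|\delta\bj_\bq|^2\rangle=\tfrac12N[S(\bq-{\bf k})+S(\bq+{\bf k})],
\end{equation}
with $S(0)$ replaced by zero. For $k\le|\bq|\le2$ we have $|\bq\pm{\bf k}|\le\min(2q,3)$, so the first bound follows from Eq.~(\ref{energy}). For an octave $Q\ge1$ we have $\delta\bj_\bq=\bj_\bq$. We drop $P_\bq$, replace $1/q^2$ by a smooth majorant on the scale $Q$, and transform to real space. The result is at most $C\langle\sum_{ij}(1+Qr_{ij})^{-4}\rangle\le CN$. Finally,
\begin{equation}
\sum_\bq\varphi I=Z\Big\langle\sum_{ij}\bb(\br_i)\cdot K_{ij}\bb(\br_j)\Big\rangle=NZ[1+O(q_0^{-2})].
\end{equation}

\section{Static bounds for the plasma}

Thoma~\cite{thoma} proved that the correlation functions of a confined Coulomb gas are bounded. We repeat his averaging argument for the torus. Again $\ell=1$, so $A=2\pi N$.

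On the torus $U(\bx)=\ln(L/|\bx|)+O(1)$, and on the covering plane $U-\pi|\bx|^2/2A$ is superharmonic. Displacing one vortex uniformly over a disk of radius $R$ therefore raises $\cF_v/T$ by at most $\Gamma R^2/8$ on average. By Jensen's inequality, the Boltzmann weight is at most $e^{\Gamma R^2/8}$ times its average over that disk. Let $\cN_r$ be the number of vortices in a disk of radius $r$. Applying the inequality with $R=1$ to $l$ vortices, and then H\"older's inequality, bounds the $l$-particle density by $C\langle\cN_1^l\rangle$.

To bound these moments, fix a large number $\kappa$ and let $r\le L/4\kappa$. Suppose that $\cN_r=m$ and that the concentric disk has $\cN_{\kappa r}\le\kappa^2m$, with $m\ge\max(4,\kappa^2r^2/2)$. Displace the $m$ inner vortices independently over disks of radius $(\kappa-1)r$. For $\kappa$ large enough, each of their pair terms $U$ falls by at least $2$ on average. Their interaction with the other vortices raises $\cF_v/T$ by at most $\Gamma m^2/4$. The net decrease is at least $\Gamma m^2/2$.

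The displaced vortices stay in the larger disk. The displacement kernel, integrated over the initial position, is at most one for each of them. Summing over the possible labels of the $m$ vortices, we find that the event has probability at most
\begin{equation}
\binom{\lfloor\kappa^2m\rfloor}{m}e^{-\Gamma m^2/2}\le(e\kappa^2)^me^{-\Gamma m^2/2}.
\end{equation}

Now suppose that $\cN_1\ge m_0\ge3\kappa^2$, and consider the radii $r=\kappa^j$. At some step with $r\le L/4\kappa$ the count must grow by no more than a factor $\kappa^2$, since otherwise it would exceed $m_0L^2/16\kappa^2>N$. At the first such step the event above occurs, with $m\ge\kappa^{2j}m_0$. Summing over $j$ and $m$ shows that the probability of $\cN_1\ge m_0$ decays faster than any power of $m_0$, uniformly in $N$. All the moments are therefore bounded.

For Eq.~(\ref{energy}) we use Onsager's smearing argument~\cite{onsager}. Let $U_s=(2\pi/A)\sum_{\bq\ne0}e^{-q^2}e^{i\bq\cdot\bx}/q^2$. Positivity of the heat kernel gives $U\ge U_s-1/N$, and $U_s(0)\le\ln L+C$. Hence
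\begin{equation}
\Big\langle\sum_{i<j}U\Big\rangle\ge\frac{\pi N}{A}\sum_{\bq\ne0}e^{-q^2}\frac{S(\bq)}{q^2}
-\frac N2\ln L-CN .
\end{equation}

For an upper bound, divide the torus into $N$ cells of equal area and bounded diameter. Place one vortex uniformly in each, with random labels. Because $\int U=0$, the mean of $\sum_{i<j}U$ is minus half the sum of the self-energies of the cells, which is at most $-(N/2)\ln L+CN$. The entropy of this state is lower than that of the ideal gas by $\ln(N^N/N!)\le N$. The variational principle for the free energy then gives
\begin{equation}
\Big\langle\sum_{i<j}U\Big\rangle\le-\frac N2\ln L+CN+\frac N\Gamma .
\end{equation}
The last two inequalities imply Eq.~(\ref{energy}).

\end{document}
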